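\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\rk}{rk}

\title{Efficient Recovery of Many Communities\\ below the Log-Density Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic block model with $n$ vertices and $K=n^\chi\ge\sqrt n$ communities, where the edge probability is $p$ within communities and $q=n^{-\alpha}$ between them. The computational threshold for recovery is conjectured to be $p=q^{1-\chi}$ up to logarithmic factors. For $\alpha\in(0,1)$, polynomial-time algorithms reaching it were known only for rational $\alpha$. We show that for all $\alpha,\chi\in(0,1)$ and every $\varepsilon>0$, the communities can be recovered exactly in polynomial time when
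$p\ge\varepsilon\,q^{1-\chi}(\log n)^{-\chi(1-\alpha)}$.
For $K\ge\sqrt n$ we prove a matching lower bound: when $p$ is of smaller order, polynomials of degree $O(\log n)$ have vanishing correlation with the community structure. The estimator has two stages. An initialization based on node splitting lists polynomially many seeds of logarithmic size, and a likelihood-based refinement is valid for the whole list at once. The method also crosses the Kesten--Stigum threshold from $K\asymp\sqrt{n/\log n}$ onward, and recovers a planted dense subgraph a polylogarithmic factor below the log-density threshold.
\end{abstract}

\section{Introduction}

Large networks often consist of very many small groups, such as circles of friends, protein complexes or research topics. The number of groups can exceed the size of each, and most edges at a vertex may then leave its group. The stochastic block model (SBM) of \citet{HLL} is the standard setting in which to ask when such groups can be found. Each of $n$ vertices independently receives one of $K$ labels uniformly at random. Two vertices are joined with probability $p$ if their labels agree, and with probability $q<p$ otherwise. We write
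\[
K=n^\chi,\qquad q=n^{-\alpha},\qquad N=n/K .
\]

Much of the literature concerns a bounded or slowly growing $K$. There, efficient recovery is governed by the Kesten--Stigum threshold $\mathrm{SNR}=1$, where $\mathrm{SNR}=n(p-q)^2/[K(p+(K-1)q)]$ \citep{DKMZ,AS,SW25}. \citet{CMSW} extended this picture to $K\le n^{1/2-\Omega(1)}$. They also found that, in sparse graphs with $\chi>1/2$, efficient recovery is possible below the Kesten--Stigum threshold. The threshold they proposed instead becomes, for $0<\alpha<1$,
\begin{equation}\label{eq:logdensity}
p\approx q^{1-\chi}
\end{equation}
up to logarithmic factors. They left open both the denser models and the critical case $K\asymp\sqrt n$. Since \eqref{eq:logdensity} says $p\approx N^{-\alpha}$, it is also the \emph{log-density threshold} of \citet{BCCFV} for a single planted subgraph.

Two kinds of results support \eqref{eq:logdensity}. On the negative side, \citet{CGV1} proved that low-degree polynomials fail when $p$ is below it by a polylogarithmic factor. On the positive side, the same paper reached \eqref{eq:logdensity} at isolated densities by counting cliques and paths. \citet{CGV2} then constructed motifs that give recovery when $p\ge C_\alpha q^{1-\chi}(\log n)^{\alpha}$, for each fixed \emph{rational} $\alpha$. At other densities their polynomial-time guarantee loses a factor $n^{\varepsilon}$. They can avoid this loss with a polynomial of growing deg, but leave open whether it can be computed or approximated efficiently. To our knowledge, it was therefore unknown whether \eqref{eq:logdensity} is attainable in polynomial time at a general density, and the logarithmic factor was not identified for any $\alpha\in(0,1)$.

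This paper addresses both questions, and there are three difficulties. First, a motif of bounded size has a rational edge density, and a fixed error in that density costs a power of $n$. Second, going below \eqref{eq:logdensity} leads us to motifs on about $\log n$ vertices with superpolynomially many shapes, so they cannot be counted one shape at a time. Third, a matching lower bound cannot afford to lose any power of the degree.

Our main result identifies a threshold $p^*(D)$ that depends on a complexity parameter $D$. For $\log n\le D\le\exp((\log n)^{1/3})$ it satisfies
\begin{equation}\label{eq:asymp}
p^*(D)=(1+o(1))\,q^{1-\chi}D^{-\chi(1-\alpha)} .
\end{equation}
If $p\ge p^*(D)$, we recover all communities exactly in time $e^{O(D)}$. If $K\ge\sqrt{n/D}$ and $p\le p^*(D)/3000$, polynomials of degree $D$ fail. Taking $D\asymp\log n$ gives a polynomial-time algorithm at every $\alpha\in(0,1)$. Even for rational $\alpha$, it weakens the previous requirement on $p$ by the factor $(\log n)^{\alpha+\chi(1-\alpha)}$.

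The design of the estimator comes from the work of \citet{LLX} on clustering multi-layer networks, which builds on the two-stage approach of \citet{GMZZ}. They start from an oracle rule. They split the nodes so that successive steps see independent edges, which removes a logarithmic loss from the initialization. They then analyze likelihood refinement simultaneously over all candidate initial labelings, which is possible when the entropy of the candidates is small compared with the Chernoff exponent. In our problem that exponent is a power of $n$. The initialization therefore only has to produce a \emph{list} containing one good candidate per community. Our oracle reveals about $D$ members of a community. We replace it by a list of $e^{O(D)}$ guesses, where exhaustive search would need $n^{\Theta(D)}$. The guesses are built by doubling a seed through node blocks of geometrically increasing size.

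Several other ingredients have known sources. Caterpillars with leaves in a guessed set are due to \citet{BCCFV}, and guessing vertices to gain a constant factor goes back to \citet{AKS}. Our marked edges play the role of the fasteners of \citet{CGV2}, and we search for paths by color coding \citep{AYZ}. The lower bound uses the framework of \citet{SW22} and an orthogonal expansion conditional on the labels, as in \citet{SW25} and \citet{CMSW}. The need to treat dense subgraphs separately appears in \citet{DMW} and \citet{CGV1}.

In summary, we contribute a procedure that lists seeds of size about $D$ at cost $e^{O(D)}$, a test that turns such a seed into a community at any density $\alpha\in(0,1)$, and a low-degree lower bound that matches the resulting algorithm up to a constant factor in $p$. The lower bound concerns polynomial estimators and is evidence of hardness, not a proof of it.

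Section~\ref{sec:sbm} presents the estimator, its guarantees and the lower bound. Section~\ref{sec:pds} treats the planted dense subgraph, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the appendices.

We write $\ell=\log n$ and $[n]=\{1,\dots,n\}$, and $\deg(u,S)$ for the number of neighbors of $u$ in $S$. Paths have distinct vertices. The positive constants $c,C$ may change between occurrences and depend only on the parameter $\delta$ in \eqref{eq:regime}. ``With high probability'' means with probability $1-o(1)$. Except in Theorem~\ref{thm:lower}, $n$ is assumed sufficiently large.

\section{Two-stage recovery for block models with many communities}\label{sec:sbm}

\subsection{Stochastic block model with many communities}

Let $z_1,\dots,z_n$ be the labels and $Y$ the adjacency matrix. Given $z$, the entries $Y_{ij}$, $i<j$, are independent Bernoulli variables with means
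\[
P_{ij}(z)=q+(p-q)\one\{z_i=z_j\}.
\]
The parameters $p,q,K$ are known. For $1\le D<n$ with $Dq<1$, define
\begin{equation}\label{eq:pstar}
r=\frac{\log(n/D)}{\log(1/(Dq))},\qquad p^*(D)=qK^{1/r}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:critical}
\frac nD\,(Dq)^r=1=\frac ND\,\big(Dp^*(D)\big)^r .
\end{equation}
To interpret this, suppose that $D$ members of a community are known. Consider paths with $\rho$ edges per vertex, one along the path and the others leading to known members. Each new vertex multiplies the number of such paths by about $(N/D)(Dp)^\rho$ inside the community and $(n/D)(Dq)^\rho$ outside it. Some $\rho$ makes the first factor exceed one and the second fall below one precisely when $p>p^*(D)$.

The algorithm is analyzed in the regime
\begin{equation}\label{eq:regime}
\delta\le\alpha\le1-\delta,\qquad \delta\le\chi\le1-\delta,\qquad \ell\le D\le\exp(\ell^{1/3}),
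\end{equation}
where $\delta\in(0,1/2)$ is fixed and $\alpha,\chi$ may vary with $n$. The identity $1/r=\alpha-(1-\alpha)\log D/(\ell-\log D)$ gives \eqref{eq:asymp}.

Call a partition of $[n]$ into communities \emph{admissible} if each community has at most $2N$ vertices. Call a community \emph{large} if it has at least $N/2$ vertices. Under the SBM, with high probability the partition is admissible and all communities are large. Our upper bounds hold for every fixed admissible partition, and in them $K=n/N$ need not be an integer.

\subsection{Two-stage community recovery}

Suppose $p\ge p^*(D)$. Independently for each pair, with probability $1-(p^*(D)-q)/(p-q)$, replace $Y_{ij}$ by a fresh Bernoulli$(q)$ variable. This changes $p$ to $p^*(D)$ and preserves $q$. In describing and analyzing the algorithm we therefore take $p=p^*(D)$.

Fix the constants
\[
\eta=\delta^2/2,\qquad R=\lceil2/\delta\rceil,\qquad c_1=R^{-R-1}/36,\qquad C_1=10^5/(\eta c_1).
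\]
Let $a_0$ be the least power of two with $a_0\ge R$. Let $L$ be the power of two in $[BD,2BD)$, where the constant $B=B(\delta)\ge1$ is chosen in \eqref{eq:gamma}. The \emph{scales} are the numbers $a=a_0,2a_0,4a_0,\dots,L$.

If a set $S$ lies in one community, the likelihood ratio for ``$u$ belongs to that community'' is increasing in $\deg(u,S)$. Accordingly, put
\[
\LR(S)=\{u\in[n]:\deg(u,S)\ge\tfrac34p|S|\}\quad\text{if }|S|\ge N/16,
\]
and $\LR(S)=\emptyset$ otherwise.

\begin{algorithm}[Two-stage community recovery]\label{alg:main}\leavevmode
\begin{enumerate}
\item \emph{Node splitting.} Assign the vertices independently to blocks. For each scale $a$, block $\cV_a$ has probability $w_a=a/(8L)$. Blocks $\cT$ and $\cH$ have probability $1/4$ each. Block $\cV_0$ has the remaining probability, which is at least $1/4$.
\item \emph{Initialization.} Run Algorithm~\ref{alg:init} to obtain a family $\cS$ of subsets of $\cT$.
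\item \emph{Refinement.} For each $S\in\cS$, compute $\widehat\cC(S)=\LR(\LR(S)\cap\cH)$.
\item Return the inclusion-maximal nonempty sets among the $\widehat\cC(S)$.
\end{enumerate}
\end{algorithm}

A split is \emph{regular} if every large community has at least $wN/4$ vertices in each block of probability $w$. By Chernoff's inequality, the split is regular with high probability.

\subsection{Provable caterpillar-based initialization}\label{sec:init}

A caterpillar is a path whose $t$-th vertex has at least $h_t$ neighbors in a specified seed set. We call these edges \emph{hairs}. The integers $h_t$ are obtained by rounding. Given real slopes $\rho(1),\dots,\rho(s)$ and an offset $\omega\in[0,1)$, put
\begin{equation}\label{eq:schedule}
\Phi_t=\omega+\sum_{u\le t}\rho(u),\qquad x_t=\Phi_t-\lfloor\Phi_t\rfloor,\qquad h_t=\lfloor\Phi_t\rfloor-\lfloor\Phi_{t-1}\rfloor-1 .
\end{equation}
Let $\theta=\ell^{-1/2}$, and call a position $t\in\{0,\dots,s\}$ \emph{low} if $x_t<\theta$. We always choose $\omega$ so that
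\begin{equation}\label{eq:offset}
\sum_{t=0}^sn^{-\eta(1-x_t)}\le\frac{12(s+1)}{\eta\ell},\qquad \#\{\text{low positions}\}\le6\theta(s+1).
\end{equation}
Appendix~\ref{app:prelim} shows that some multiple of $1/\lceil\ell\rceil$ will do. For each scale $a$, define the slope $\rho_a$ by
\begin{equation}\label{eq:slope}
w_aN(ap)^{\rho_a}=C_1L .
\end{equation}

\paragraph{Growing caterpillars.}
The \emph{growth schedule} has one segment for each scale $a\le L/2$, in increasing order. Segment $a$ has $4a$ positions, all with slope $\rho_a$. The total length is $4(L-a_0)$. A \emph{growing caterpillar} consists of a set $A_{a_0}\subset\cV_0$ of size $a_0$ and a path $y_1y_2\cdots$ with one vertex per position, subject to the following rule. If $t$ is in segment $a$, then $y_t\in\cV_a$ and $\deg(y_t,A_a)\ge h_t$. Here $A_{2a}$ is defined as the set of the first $2a$ vertices of segment $a$. The set $A_L$ is the \emph{final seed}. A \emph{partial} caterpillar satisfies the same rule on an initial interval of positions.

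\paragraph{Test caterpillars.}
The \emph{test schedule} has $s=\lceil\ell\rceil$ positions, all with slope $\rho_L$. Let $g=\log_2L$, and take $\lfloor s/(2g)\rfloor$ consecutive disjoint windows of $2g$ positions in $[s]$. In each window without a low position, \emph{mark} the first position with $h_t\ge1$. A vertex $v\in\cT$ \emph{passes the test} for a seed $A$ if there is a path $y_1\cdots y_s$ in $\cV_L$ such that
\begin{equation}\label{eq:req}
\begin{cases}
\deg(y_t,A)\ge h_t,&t\text{ unmarked},\\
\deg(y_t,A)\ge h_t-1\text{ and }y_t\text{ is adjacent to }v,&t\text{ marked}.
\end{cases}
\end{equation}
Write $S(A)$ for the set of vertices of $\cT$ that pass. Color coding \citep{AYZ} decides the existence of a path on $s$ vertices deterministically in time $2^{O(s)}n^{O(1)}$. The conditions \eqref{eq:req} only restrict the vertices allowed at step $t$ of its dynamic program. Hence $S(A)$ is computable in polynomial time.

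\begin{algorithm}[Initialization by seed doubling]\label{alg:init}\leavevmode
\begin{enumerate}
\item Enumerate the growing caterpillars by depth-first search. If more than $e^{C_2D}$ partial caterpillars are met, stop and return the empty family.
\item Otherwise return $\cS=\{S(A):A\text{ is the final seed of a growing caterpillar}\}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:init}
Assume \eqref{eq:regime}, and fix an admissible partition and a regular split. If $C_2=C_2(\delta)$ is large enough, then with high probability the output of Algorithm~\ref{alg:init} contains $\cC\cap\cT$ for every large community $\cC$.
\end{theorem}

The search is cheap for the following reason. A seed of size $a\ll L$ is too small to separate its community from the background, so false extensions outnumber true ones by a factor $(L/a)^{O(1)}$ per vertex. Only $4a$ vertices are added at that scale, and $\sum_aa\log(L/a)=O(L)$. Running a single path through all scales ensures that the polynomial loss from rounding is paid only once.

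\subsection{Statistical guarantee for two-stage recovery}

Most members of $\cS$ come from wrong seeds. The next lemma shows that they do no harm.

\begin{lemma}\label{lem:refine}
Assume \eqref{eq:regime}, and fix an admissible partition and a regular split. Let $\cS$ be a family of at most $\exp(o(Np))$ subsets of $\cT$, independent of the edges meeting $\cH$. With high probability, every $\widehat\cC(S)$ with $S\in\cS$ lies within one community, and $\widehat\cC(\cC\cap\cT)=\cC$ for every large community $\cC$ with $\cC\cap\cT\in\cS$.
\end{lemma}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:regime} and $p\ge p^*(D)$. Algorithm~\ref{alg:main} runs in time $e^{CD}$. For every admissible partition, with high probability it returns every large community, and each returned set lies within one community. In particular, under the SBM it recovers the partition exactly with high probability.
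\end{theorem}

\subsection{Oracle property for the caterpillar test}

The benchmark behind Theorem~\ref{thm:init} is the situation in which $L$ members of a community are revealed.

\begin{proposition}\label{prop:oracle}
Assume \eqref{eq:regime}, and fix an admissible partition and a regular split. Let $\cC$ be a large community, and let $A\subset\cC\setminus(\cV_L\cup\cT)$ be a fixed set of size $L$. Then $S(A)=\cC\cap\cT$ with probability at least $1-n^{-5}$.
\end{proposition}

\subsection{Low-degree lower bound}

Under the SBM, let $\xi=\one\{z_1=z_2\}-1/K$. Following \citet{SW22} and \citet{CMSW}, define
\[
\Corr_{\le D}=\sup_{\deg f\le D}\frac{\E[f(Y)\xi]}{\sqrt{\E[f(Y)^2]\,\E[\xi^2]}} .
\]
The next bound is non-asymptotic and does not assume \eqref{eq:regime}.

\begin{theorem}\label{thm:lower}
Let $K\ge2$, $0<q<p\le1/2$, $1\le D\le n/K$ and $Dq<1$. If
\[
p-q\le\frac1{3000}\min\Big\{p^*(D),\,K\sqrt{q/n}\Big\},
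\]
then $\Corr_{\le D}^2\le90\max\{DK/n,\,1/K\}$.
\end{theorem}

The second term in the minimum is the Kesten--Stigum scale. With $\kappa=n/(DK^2)$, \eqref{eq:critical} gives
\begin{equation}\label{eq:kappa}
Dp^*(D)=(D/N)^{1/r},\qquad \frac{Dp^*(D)^2}{q}=\kappa^{-1/r},\qquad \frac{p^*(D)^2}{K^2q/n}=\kappa^{1-1/r}.
\end{equation}
So in the regime \eqref{eq:regime}, where $r>1$, the minimum equals $p^*(D)$ whenever $K\ge\sqrt{n/D}$. Combining the two theorems at $D\asymp\log n$ gives the following.

\begin{corollary}\label{cor:poly}
Consider the SBM with $\alpha,\chi\in[\delta,1-\delta]$, and put $p_{\rm poly}=q^{1-\chi}(\log n)^{-\chi(1-\alpha)}$.
\begin{enumerate}
\item[(a)] For every fixed $\varepsilon>0$, a polynomial-time algorithm recovers the partition exactly with high probability whenever $p\ge\varepsilon p_{\rm poly}$.
\item[(b)] If $K=\Omega(\sqrt{n/\log n})$ and $q<p=o(p_{\rm poly})$, then $\Corr_{\le D}\to0$ for some $D$ with $D/\log n\to\infty$.
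\end{enumerate}
\end{corollary}

At $p=\varepsilon p^*(\ell)$ we have $q\ll p\ll Kq$, so \eqref{eq:kappa} gives
$\mathrm{SNR}=(1+o(1))\,\varepsilon^2\,(n/(K^2\ell))^{1-1/r}$.
Thus exact recovery at an arbitrarily small constant SNR takes polynomial time as soon as $K=\Omega(\sqrt{n/\log n})$. At $K=\sqrt n$, an SNR of order $(\log n)^{-(1-\alpha)}$ suffices.

\section{Two-stage recovery for a planted dense subgraph}\label{sec:pds}

In the planted dense subgraph model, an unknown set of $N=n^{1-\chi}$ vertices spans edges with probability $p$. All other pairs are joined with probability $q=n^{-\alpha}$. The caterpillar method of \citet{BCCFV} works when $p$ exceeds $N^{-\alpha}$ by a power of $n$. This model is an admissible partition with one large community and $n-N$ singletons, so the same estimator applies.

\begin{corollary}\label{cor:pds}
Let $\alpha,\chi\in[\delta,1-\delta]$ and fix $\varepsilon>0$. If $p\ge\varepsilon N^{-\alpha}(\log n)^{-\chi(1-\alpha)}$, then the planted set can be recovered exactly in polynomial time with high probability.
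\end{corollary}

This is consistent with the conjectured hardness of the problem when $p$ is below $N^{-\alpha}$ by a power of $n$ and $N\le\sqrt n$.

\section{Discussions}\label{sec:disc}

The algorithm requires $q$ to be polynomially far from both $1/n$ and $1$, so it does not cover bounded average degree or constant edge density. Its running time has a very large exponent, and it is not intended for practical use. Theorem~\ref{thm:lower} allows $D$ to be a power of $n$, while Theorem~\ref{thm:main} stops at $D=\exp((\log n)^{1/3})$ because of the spacing of the marks. It would be interesting to attain $p^*(D)$ in time $e^{O(D)}$ for larger $D$, and to do so without knowing $p$, $q$ and $K$.

\appendix

\section{Proof of Main Results}

\subsection{Preliminaries for the upper bounds}\label{app:prelim}

Assume \eqref{eq:regime} and $p=p^*(D)$, and write $M_a=1/(ap)$. We have $r=1/\alpha+o(1)$ and $p=n^{-\alpha(1-\chi)+o(1)}$. Hence
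\begin{equation}\label{eq:basic}
(p/q)^r=K,\qquad p/q\ge n^\eta,\qquad Np\ge n^\eta,\qquad n^\eta\le M_a\le n .
\end{equation}
Comparing \eqref{eq:slope} with \eqref{eq:critical} gives
\begin{equation}\label{eq:slopegap}
M_a^{\rho_a-r}=\frac1{8C_1}\Big(\frac aL\Big)^{r+1}\Big(\frac LD\Big)^{r-1},
\qquad\text{so}\qquad
-\frac{C\log(2L/a)}{\ell}\le\rho_a-r\le\frac C\ell .
\end{equation}
In particular, $r$ and all $\rho_a$ lie in $[1+\delta,R]$, and $0\le h_t\le R-1$. For an interval of positions $I=\{t_1,\dots,t_2\}$, \eqref{eq:schedule} gives
\begin{equation}\label{eq:interval}
\sum_{t\in I}(1+h_t)=\sum_{t\in I}\rho(t)+x_{t_1-1}-x_{t_2}.
\end{equation}

\emph{The offset exists.} Let $k=\lceil\ell\rceil$, and take $\omega$ uniform on $\{0,1/k,\dots,(k-1)/k\}$. Each $x_t$ falls in each interval $[j/k,(j+1)/k)$ with probability $1/k$. Therefore
\[
\E\, n^{-\eta(1-x_t)}\le\frac1k\sum_{j\ge0}e^{-\eta j/2}\le\frac4{\eta\ell},\qquad
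\Pr(x_t<\theta)\le\theta+\frac1k\le2\theta .
\]
By Markov's inequality, each condition in \eqref{eq:offset} fails with probability at most $1/3$.

\emph{The marks.} We have $g\to\infty$ and $g=O(\ell^{1/3})$, so $g\theta\to0$. By \eqref{eq:interval}, any $R$ consecutive positions include one with $h_t\ge1$. Thus every window without a low position has a mark among its first $g$ positions. Three facts follow.
\begin{enumerate}
\item[(M1)] Distinct marks are more than $g$ apart.
\item[(M2)] If $t'$ is marked and $t'\le t\le t'+g$, then $t\le s$ and $M_L^{x_t}\ge e^{\eta\sqrt\ell}\ge L$.
\item[(M3)] The number $\mu$ of marks is at least $\lfloor s/(2g)\rfloor-6\theta(s+1)\ge s/(3g)$. The number of low positions is $o(\mu)$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:refine}}

Fix a set $S$ with $|S|\ge N/16$ and a vertex $u$. Let $\pi(u,S)$ be the fraction of $S$ in the community of $u$. Then $\deg(u,S)$ is a sum of independent Bernoulli variables with mean $(\pi(u,S)+o(1))p|S|$. By Chernoff's inequality,
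\begin{equation}\label{eq:degconc}
\big|\deg(u,S)-\pi(u,S)p|S|\big|\le p|S|/10
\end{equation}
except with probability $2e^{-cNp}$. Condition on $\cS$ and take a union bound. With high probability, \eqref{eq:degconc} holds for all $u\in\cH$ and all $S\in\cS$ with $|S|\ge N/16$.

Two further events involve only fixed sets and hold with high probability. First, \eqref{eq:degconc} holds for all $u\in[n]$ and all $S=\cC\cap\cH$ with $\cC$ large. Second, every vertex has fewer than $Np/32$ neighbors in each community other than its own, since the mean is at most $2Nq=o(Np)$.

On these events, let $S\in\cS$. Every $u\in\LR(S)\cap\cH$ has $\pi(u,S)>1/2$, so all such $u$ belong to one community. Every vertex of $\widehat\cC(S)$ has at least $3Np/64$ neighbors in that community, and hence belongs to it. If $S=\cC\cap\cT$ with $\cC$ large, then \eqref{eq:degconc} and regularity give $\LR(S)\cap\cH=\cC\cap\cH$ and $\LR(\cC\cap\cH)=\cC$. \qed

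\subsection{Proof of Theorem~\ref{thm:main}}

The search meets at most $e^{C_2D}$ partial caterpillars, and each search step, test and refinement takes polynomial time. Since $D\ge\ell$, the total time is $e^{CD}$. The family $\cS$ does not depend on edges meeting $\cH$, and $\log|\cS|\le C_2D=o(Np)$. Condition on a regular split and apply Theorem~\ref{thm:init} and Lemma~\ref{lem:refine}. Every large community occurs among the sets $\widehat\cC(S)$. It is maximal among them, because each of these sets lies within one community. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Write $\lambda=p-q$ and $c_0=1/3000$. We may assume that $f$ is multilinear. For a set $\beta$ of vertex pairs, let $\partial_\beta f$ be the mixed derivative of $f$ in the variables of $\beta$. It vanishes if $|\beta|>D$. Expanding $f(Y)$ around $P(z)$ and using conditional independence,
\begin{equation}\label{eq:norm}
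\E f(Y)^2=\sum_\beta W_\beta^2,\qquad
W_\beta^2:=\E\Big[\big(\partial_\beta f(P(z))\big)^2\prod_{ij\in\beta}P_{ij}(z)\big(1-P_{ij}(z)\big)\Big].
\end{equation}
For a partition $\sigma$ of a finite set, let $\rk\sigma$ be the number of elements minus the number of blocks. Let $\E_\sigma$ denote expectation when the blocks receive independent uniform labels. This amounts to conditioning on the labels being constant on each block, an event of probability $K^{-\rk\sigma}$. For a partition $\sigma$ of $[n]$, put
\[
T(\beta,\sigma)=\lambda^{|\beta|}\,\E_\sigma\,\partial_\beta f(P(z)).
\]
Then $\E[f(Y)\mid z_1=z_2]=T(\emptyset,\sigma_0)$, where the only nonsingleton block of $\sigma_0$ is $\{1,2\}$. We will expand this into terms in which $\sigma$ groups together the dense part of $\beta$ and little else.

\paragraph{Moving one vertex.}
Fix $(\beta,\sigma)$ and a vertex $i\ne1$. Let a new element $i^*$ take the place of $i$ in its block. Then either put $i$ in a new singleton block (\emph{release} $i$), or put it in the block of $1$ (\emph{attach} $i$). Call the resulting partition $\tau$.

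Under $\E_\tau$, let $z'$ be the labels of $[n]$, and let $z$ be obtained from $z'$ by giving $i$ the label of $i^*$. Then $z$ has the law corresponding to $\sigma$. The matrices $P(z)$ and $P(z')$ differ only at pairs $ij$, where
\[
P_{ij}(z)-P_{ij}(z')=\lambda\big(\one\{z'_j=z_i\}-\one\{z'_j=z'_i\}\big).
\]
Expanding the multilinear polynomial $\partial_\beta f$ around $P(z')$ therefore gives
\begin{equation}\label{eq:move}
T(\beta,\sigma)=\sum_{J^+,J^-}(-1)^{|J^-|}K^{-\nu}\,T\big(\beta\cup\{ij:j\in J^+\cup J^-\},\,\sigma'\big).
\end{equation}
The sum is over disjoint sets $J^+,J^-$ of vertices $j\ne i$ with $ij\notin\beta$. To obtain $\sigma'$ from $\tau$, merge the block of each $j\in J^+$ with that of $i^*$, merge the block of each $j\in J^-$ with that of $i$, and delete $i^*$. The integer $\nu$ counts the merges, performed one at a time, that join two distinct blocks.

\paragraph{The order of the moves.}
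Let $V(\beta)$ consist of $1$, $2$ and the endpoints of the edges of $\beta$. Let $e_\beta(U)$ be the number of edges of $\beta$ inside $U$, and put $\psi_\beta(U)=e_\beta(U)-r|U|$. This function is supermodular, so among the sets containing $1$ it has a largest maximizer $U(\beta)$. Clearly $U(\beta)\subset V(\beta)$.

The set $U(\beta)$ increases with $\beta$. Indeed, let $\beta\subset\beta'$, $U=U(\beta)$ and $U'=U(\beta')$. Then
\[
\psi_{\beta'}(U\cup U')-\psi_{\beta'}(U')\ge\psi_\beta(U\cup U')-\psi_\beta(U')\ge\psi_\beta(U)-\psi_\beta(U\cap U')\ge0,
\]
so $U\subset U'$.

Starting from $T(\emptyset,\sigma_0)$, apply \eqref{eq:move} recursively by the following rule. If some vertex of $U(\beta)\setminus\{1\}$ has not been attached along the current branch, attach the least one. Otherwise, if some vertex of $V(\beta)\setminus U(\beta)$ has not been released, release the least one. Otherwise stop. Each vertex is released at most once and attached at most once, so the recursion ends. By monotonicity, an attached vertex is never moved again.

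Consider a terminal term $T(\beta,\sigma)$, and write
\[
U=U(\beta),\quad m=|\beta|,\quad v=|V(\beta)|-2,\quad a=|U|-1,\quad b=|V(\beta)\setminus U|,
\]
so that $a+b=v+1$. Terminal terms have the following properties.
\begin{enumerate}
\item[(i)] Every component of $(V(\beta),\beta)$ contains $1$ or $2$, and $U$ lies in one block of $\sigma$.
\item[(ii)] The coefficient of the term is $\pm K^{-v-k}$ for some $k\ge0$, and $\rk\sigma\le a+k$.
\item[(iii)] At most $8^m$ terminal terms have a given $\beta$.
\end{enumerate}
Property (i) holds because edges are added only at vertices already in $V(\beta)$, and attached vertices stay in the block of $1$.

For (ii), vertices outside the current $V(\beta)$ are always singletons. So each vertex that enters $V(\beta)$ causes one merge of distinct blocks, and this accounts for $v$ merges. Let $k$ count the other merges of distinct blocks. Now follow the rank of the partition restricted to $Q$, the set consisting of $1$ and the vertices moved so far. It starts at zero. A release does not increase it, and neither does the merge of an entering vertex. Each of the $a$ attachments and each of the $k$ other merges increases it by at most one. At the end $Q=V(\beta)$, which proves (ii).

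For (iii), record for each edge which endpoint was being moved when it was added, whether the move was a release or an attachment, and whether the other endpoint was in $J^+$ or $J^-$. Since the rule is deterministic, these records determine the branch.

\paragraph{Summing the terms.}
Put $m_1=e_\beta(U)$ and $m_2=m-m_1$. When the labels are constant on the blocks of $\sigma$, the product in \eqref{eq:norm} is at least $2^{-m}p^{m_1}q^{m_2}$, by (i). Jensen's inequality gives
\[
|T(\beta,\sigma)|\le\lambda^m\big(K^{\rk\sigma}2^mp^{-m_1}q^{-m_2}\big)^{1/2}W_\beta .
\]
Use (ii), (iii), the Cauchy--Schwarz inequality and $\lambda^2/p\le\lambda$. We obtain
\begin{equation}\label{eq:adv}
\E[f(Y)\mid z_1=z_2]^2\le\E f(Y)^2\sum_\beta\Xi_\beta,\qquad
\Xi_\beta=128^mK^{a-2v}\lambda^{m_1}(\lambda^2/q)^{m_2}.
\end{equation}
The sum is over $\beta$ with at most $D$ edges in which every component contains $1$ or $2$.

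Comparing $\psi_\beta(U)$ with $\psi_\beta(\{1\})$ and with $\psi_\beta(V(\beta))$ gives $m_1\ge ra$ and $m_2\le rb$. Contracting $U$ leaves $b+1$ vertices in at most two components, so $m_2\ge b-1$. With $\kappa=n/(DK^2)$,
\[
(n/D)^vD^m\,\Xi_\beta=128^m\kappa^{-1}\Big[(N/D)^a(D\lambda)^{m_1}\Big]\Big[\kappa^b(D\lambda^2/q)^{m_2}\Big].
\]
By \eqref{eq:kappa}, the first bracket is at most $c_0^{m_1}(N/D)^{a-m_1/r}\le c_0^{m_1}$. Also $D\lambda^2/q\le c_0\min\{\kappa^{-1/r},\kappa^{-1}\}$. If $\kappa\le1$, the second bracket is at most $c_0^{m_2}\kappa^{b-m_2/r}\le c_0^{m_2}$. If $\kappa>1$, it is at most $c_0^{m_2}\kappa^{b-m_2}\le c_0^{m_2}\kappa$. Hence
\begin{equation}\label{eq:term}
(n/D)^vD^m\,\Xi_\beta\le(128c_0)^m\max\{1,\kappa^{-1}\}.
\end{equation}

It remains to count the graphs with given $v\le m\le D$. Each has a spanning forest of two trees rooted at $1$ and $2$. There are at most $4^v$ plane forests of this kind and at most $n^v$ ways to label one. The other $j=m-v$ edges can be chosen in at most $(v+2)^{2j}/j!\le(3D)^je^{v+2}$ ways. So there are at most $8\cdot11^m(n/D)^vD^m$ graphs. By \eqref{eq:term},
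\[
\sum_\beta\Xi_\beta\le8\max\{1,\kappa^{-1}\}\sum_{m\ge0}(m+1)(1408c_0)^m\le32\max\{1,\kappa^{-1}\}.
\]
Finally, $\E[f(Y)\xi]=(\E[f(Y)\mid z_1=z_2]-\E f(Y))/K$ and $\E\xi^2\ge1/(2K)$. By \eqref{eq:adv},
\[
\Corr_{\le D}^2\le\frac2K(\sqrt{32}+1)^2\max\{1,\kappa^{-1}\}\le90\max\{1/K,\,DK/n\}.\qquad\qed
\]

\subsection{Proofs of Corollaries~\ref{cor:poly} and~\ref{cor:pds}}

We may assume $\varepsilon\le1$. Take $D=(2/\varepsilon)^{1/\delta^2}\ell$. Since $\chi(1-\alpha)\ge\delta^2$, \eqref{eq:asymp} gives $p^*(D)\le\varepsilon p_{\rm poly}$. Theorem~\ref{thm:main} now gives Corollary~\ref{cor:poly}(a). It also gives Corollary~\ref{cor:pds}, on taking the largest returned set.

For Corollary~\ref{cor:poly}(b), let $D/\ell\to\infty$ so slowly that $D\le\ell^2$ and $pD/\ell=o(p_{\rm poly})$. Then $p=o(p^*(D))$ by \eqref{eq:asymp}, and $\kappa\to0$. By \eqref{eq:kappa}, the hypothesis of Theorem~\ref{thm:lower} holds. Both $DK/n$ and $1/K$ tend to zero. \qed

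\section{Initialization arguments}

Throughout this appendix the partition is admissible, the split is regular, and both are fixed.

\subsection{Existence of caterpillars inside a community}

The next lemma applies either to one segment of the growth schedule or to the whole test schedule. Let $a$ be the scale, with $a=L$ for the test schedule, and write $M=M_a$. Renumber the positions as $1,\dots,s$, so that $x_0$ belongs to the preceding position. Growth segments have no marks.

\begin{lemma}\label{lem:segment}
Let $\cC$ be a large community. Fix a set $F_0\subset\cC\setminus\cV_a$ of size $\lceil10\ell M^{x_0}\rceil$. For each $y_0\in F_0$, fix a seed $A(y_0)\subset\cC\setminus(\cV_a\cup F_0)$ of size $a$. For the test schedule, also fix $v\in\cC\cap\cT$ outside these sets. With probability at least $1-n^{-8}$, there are $\lceil10\ell M^{x_s}\rceil$ paths $y_0y_1\cdots y_s$ such that:
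\begin{enumerate}
\item[(a)] $y_0\in F_0$, and each $y_t$ with $t\ge1$ lies in $\cC\cap\cV_a$ and satisfies \eqref{eq:req} with $A=A(y_0)$;
\item[(b)] the last vertices of the paths are distinct and occur at no earlier position on any of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{type} of a position $t$ records $h_t$ and whether $t$ is marked. Divide $\cC\cap\cV_a$ into $2R$ disjoint parts, one per possible type, each of size at least $w_aN/(9R)$. Let $\epsilon_t=1$ if $t$ is marked and $\epsilon_t=0$ otherwise. Put
\begin{equation}\label{eq:mt}
m_t=c_1w_aN(ap)^{h_t}a^{-\epsilon_t}=c_1C_1L\,M^{1+x_t-x_{t-1}}a^{-\epsilon_t},
\end{equation}
where the equality uses \eqref{eq:slope} and \eqref{eq:interval}. The number $m_t$ depends only on the type of $t$. By (M2), $m_t\ge c_1C_1L$.

First expose the edges from $\cV_a$ to the seeds and to $v$. For $h\le R\le a$, a vertex of $\cC\cap\cV_a$ has at least $h$ neighbors in a given seed with probability at least
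\[
\binom ahp^h(1-p)^a\ge\tfrac12R^{-R}(ap)^h .
\]
Call a vertex \emph{eligible} for $(t,y_0)$ if it lies in the part for the type of $t$ and satisfies \eqref{eq:req} with $A=A(y_0)$. The number of eligible vertices is binomial with mean at least $2m_t$. It is below $m_t$ with probability at most $e^{-m_t/4}\le n^{-10}$. A union bound over types and over $y_0$ costs at most $2Rn^{-9}$. Assume from now on that all these numbers are at least $m_t$.

Next we set target population sizes. Put $\zeta_t=2^{t-t'}/L$ if $t'\le t\le t'+g$ for a mark $t'$, and $\zeta_t=1$ otherwise. By (M1) and (M2),
\[
\zeta_0=\zeta_s=1,\qquad \zeta_t\le1,\qquad \zeta_ta^{\epsilon_t}\le2\zeta_{t-1},\qquad \zeta_tM^{x_t}\ge1 .
\]
Let $f_t=\lceil10\ell\zeta_tM^{x_t}\rceil\ge10\ell$. By \eqref{eq:mt},
\[
\frac{f_t}{m_t}\le\frac{40\ell}{c_1C_1L}\,\zeta_{t-1}M^{x_{t-1}-1}.
\]
Both schedules have fewer than $4L$ positions, so \eqref{eq:offset} gives $\sum_tM^{x_{t-1}-1}\le48L/(\eta\ell)$. The choice of $C_1$ and the identity $Mp=1/a$ now yield
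\begin{equation}\label{eq:population}
\sum_{t=1}^s\frac{f_t}{m_t}\le\frac1{32},\qquad
\frac{f_{t-1}\,p\,m_t}{f_t}\ge\frac{c_1C_1L}{4a}\ge32 .
\end{equation}

We construct disjoint sets $F_1,\dots,F_s$ with $|F_t|=f_t$. Each vertex of $F_t$ will have an adjacent parent in $F_{t-1}$, and hence an ancestor in $F_0$. Suppose $F_0,\dots,F_{t-1}$ have been built. A \emph{potential child} of $y\in F_{t-1}$ is a vertex outside these sets that is eligible for $t$ and the ancestor of $y$. By \eqref{eq:population}, at most $m_t/32$ vertices of the relevant part have been used. So every $y\in F_{t-1}$ has at least $m_t/2$ potential children.

No edge between $y$ and a potential child has been exposed, because every pair exposed so far has an endpoint in a seed, in $\{v\}$, or in $F_0\cup\dots\cup F_{t-2}$. Expose these edges now. By concavity, a vertex with $d\le f_{t-1}$ potential parents is adjacent to one of them with probability
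\[
1-(1-p)^d\ge\frac d{f_{t-1}}\big(1-(1-p)^{f_{t-1}}\big)\ge\frac d{2f_{t-1}}\min\{1,f_{t-1}p\}.
\]
These events are independent for different vertices. By \eqref{eq:population}, their expected number is at least $\frac14m_t\min\{1,f_{t-1}p\}\ge8f_t$. So at least $f_t$ of them occur, except with probability $e^{-f_t}\le n^{-10}$. Choose $f_t$ such vertices, each with an adjacent potential parent, to form $F_t$.

Following parents back from $F_s$ gives the required paths. The total failure probability is at most $2Rn^{-9}+4Ln^{-10}\le n^{-8}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:oracle}}

Let $v\in\cC\cap\cT$. Since $Np\ge n^\eta$, the set $(\cC\cap\cV_0)\setminus A$ has more than $\lceil10\ell M_L\rceil$ vertices. Choose $F_0$ inside it and apply Lemma~\ref{lem:segment} with every seed equal to $A$. Then $v$ passes with probability at least $1-n^{-8}$.

Now let $v\in\cT\setminus\cC$. It suffices to show that $v$ passes with probability at most $n^{-6}$. Write $\rho=\rho_L$, $\gamma=(p/q)^\rho/K$ and $\gamma_0=(2^{R+5}e^8C_1)^{12}$. By \eqref{eq:slopegap}, $M_L^{\rho-r}\ge B^\delta/(8C_1)$. Together with \eqref{eq:basic}, this lets us fix $B=B(\delta)$ so that
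\begin{equation}\label{eq:gamma}
\gamma=(p/q)^{\rho-r}\ge\big(B^\delta/(8C_1)\big)^\eta\ge\gamma_0 .
\end{equation}

We bound the expected number of paths satisfying \eqref{eq:req}, each taken with a choice of its hairs. Let $\bar h=\sum_th_t$. There are $s-1+\bar h\le Rs$ required edges, and at most $L^{\bar h}$ choices for the endpoints of the hairs in $A$. Classify the configurations by a \emph{pattern} $(O,E)$. Here $O$ is the set of positions with $y_t\notin\cC$, and $E$ is the set of required edges whose endpoints share a community. There are at most $2^{(R+1)s}$ patterns. Fix one.

The path edges in $E$ divide $O$ into intervals, each within one community. Let $J$ be one of them. A hair at $J$ can be in $E$ only if it leads to $v$.
\begin{itemize}
\item If $J$ has such a hair, its vertices can be chosen in at most $(2N)^{|J|}$ ways. By (M1), at most $|J|+|J|/g\le r|J|$ edges of $E$ meet $J$.
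\item Otherwise there are at most $n(2N)^{|J|-1}$ choices, and $|J|-1$ edges of $E$ meet $J$.
\end{itemize}
Since $(p/q)^r=K$, in both cases the number of choices, multiplied by $p/q$ for each edge of $E$ meeting $J$, is at most $(2n)^{|J|}$.

Let $k$ be the number of required edges meeting $O$, and let $u$ be the number of marks outside $O$. The hairs from these $u$ marks to $v$ have probability $q$. So the pattern contributes at most
\begin{equation}\label{eq:pattern}
L^{\bar h}(2N)^sp^{s-1+\bar h}\cdot K^{|O|}(q/p)^{k+u}.
\end{equation}
By \eqref{eq:interval}, $s+\bar h\ge\rho s-1$, and by \eqref{eq:slope}, $(N/L)(Lp)^\rho=8C_1$. Hence the factor before the dot is at most $p^{-2}(16C_1)^s$.

Call the maximal intervals of $O$ \emph{excursions}. An excursion $I$ meets $\sum_{t\in I}(1+h_t)+1$ required edges, less one for each end of the path that it contains. Different excursions meet disjoint sets of edges. So \eqref{eq:interval} gives
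\[
k\ge\rho|O|+\sum_Ix_{\min I-1}-2 .
\]
Since $q^{-2}\le n^2$, the quantity \eqref{eq:pattern} is at most
\[
n^2(16C_1)^s\,\gamma^{-|O|}(q/p)^X,\qquad X=u+\sum_Ix_{\min I-1}.
\]

We claim that $\gamma^{-|O|}(q/p)^X\le\gamma_0^{-s/12}$. Suppose first that $u\ge\mu/2$, or that there are at least $\mu/4$ excursions. By (M3), only $o(\mu)$ excursions can follow a low position, so in either case $X\ge\theta\mu/8$. Then
\[
(q/p)^X\le\exp\big(-\eta s\sqrt\ell/(24g)\big),
\]
and the claim follows because $\sqrt\ell/g\to\infty$. In the remaining case, more than $\mu/2$ marks lie in fewer than $\mu/4$ excursions. By (M1), an excursion containing $j$ marks has length at least $g(j-1)$. Thus $|O|\ge g\mu/4\ge s/12$, and the claim follows from \eqref{eq:gamma}.

Summing over patterns, $v$ passes with probability at most
\[
n^2(2^{R+5}C_1)^s\gamma_0^{-s/12}=n^2e^{-8s}\le n^{-6}.\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:init}}

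\paragraph{The size of the search.}
Let $X_t$ be the number of partial caterpillars with $t\ge1$ path vertices. Put $\bar h=\sum_{u\le t}h_u$ and $\bar r=\max\{r,\max_a\rho_a\}$. By \eqref{eq:slopegap}, $(p/q)^{\bar r}\le CK$.

There are at most $n^{a_0}$ choices of $A_{a_0}$. There are at most $L^{\bar h}$ ways to specify, by its index in the relevant seed, the endpoint of each hair. A hair that ends on the path goes back more than $a_0$ positions, because each seed is the first half of a segment. So there are $t-1+\bar h\le Rt$ distinct required edges. Fix the set $E$ of those whose endpoints share a community, in at most $2^{Rt}$ ways.

The path edges in $E$ divide $[t]$ into intervals. Choose their vertices from left to right, and charge each edge of $E$ to the interval containing its later endpoint. There are two cases for an interval $J$.
\begin{itemize}
\item Suppose a hair in $E$ leads from $J$ to an earlier interval or to $A_{a_0}$. Then the community of $J$ is determined, and there are at most $(2N)^{|J|}$ choices. By \eqref{eq:interval}, the number of charged edges is at most $|J|-1+\sum_{u\in J}h_u\le\bar r|J|$.
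\item Otherwise there are at most $n(2N)^{|J|-1}$ choices, and the first $a_0$ positions of $J$ have no hair in $E$. If $|J|\le a_0$, then $|J|-1$ edges are charged. If $|J|>a_0$, the number charged is at most
\[
|J|-1+(\bar r-1)(|J|-a_0)+1\le\bar r(|J|-1),
\]
since $(\bar r-1)(a_0-1)\ge1$.
\end{itemize}
In each case the number of choices, multiplied by $p/q$ for each charged edge, is at most $(Cn)^{|J|}$. Using $t+\bar h\ge\sum_{u\le t}\rho(u)-1$, we get
\[
\E X_t\le n^{a_0}(Cn)^tL^{\bar h}q^{t-1+\bar h}\le n^{a_0+2}\prod_{u\le t}\Big[C\,\frac nL\,(Lq)^{\rho(u)}\Big].
\]
By \eqref{eq:critical} and \eqref{eq:slopegap},
\[
\frac nL(Lq)^{\rho_a}=(L/D)^{r-1}(Lq)^{\rho_a-r}\le(2L/a)^C .
\]
Therefore
\[
\log\E X_t\le C\ell+C\sum_a4a\log(2L/a)\le CD,
\]
where the sum is over scales. There are at most $n^{a_0}$ partial caterpillars with no path vertex, and $t\le4L$. By Markov's inequality, if $C_2$ is large enough, the search is completed with probability at least $1-1/n$.

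\paragraph{A seed inside every large community.}
Fix a large community $\cC$. Choose $A_{a_0}$ and $F_0$ as disjoint subsets of $\cC\cap\cV_0$ of the required sizes. Apply Lemma~\ref{lem:segment} to the segments of the growth schedule in order.

After segment $a$, there are enough last vertices to form the next $F_0$, because $M_{2a}<M_a$. Give each of them the seed $\{y_1,\dots,y_{2a}\}$ from its own path. By part (b) of the lemma, these seeds avoid the new $F_0$. They are determined by edges inside $\cV_0\cup\cV_{a_0}\cup\dots\cup\cV_a$, whereas the next application uses only edges meeting $\cV_{2a}$. So the lemma applies again, conditionally on the past.

With probability at least $1-n^{-7}$ all applications succeed. Concatenate the paths along one line of descent and remove the initial vertex. This gives a growing caterpillar whose final seed lies in $\cC$.

\paragraph{Conclusion.}
With high probability the search is completed and every large community $\cC$ contains a final seed. Let $A(\cC)$ be the first such seed in a fixed order. It lies in $\cV_{L/2}$ and is independent of the edges meeting $\cV_L$, which are the only edges used by the test. Proposition~\ref{prop:oracle} and a union bound over communities give $S(A(\cC))=\cC\cap\cT$ for all large $\cC$ with high probability. \qed

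\end{document}
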